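\documentclass[10pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\ir}{\mathrm{i}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\xh}{\widehat{x}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{The normal matrix model with a monomial potential:
strong asymptotics of the polynomials on a star from the string equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuijlaars and L\'opez-Garc\'ia attached to the normal matrix model with a
monomial potential of degree $d+1$ a family of multiple orthogonal polynomials
on a star. They obtained the strong asymptotics of these polynomials in the
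subcritical regime from a Riemann-Hilbert problem of size $(d+1)\times(d+1)$.
We give a short elementary proof of their theorem. The recurrence coefficients
satisfy a string equation with a boundary term that comes from the endpoints of
the star. Descartes' rule of signs shows that this term is positive, and a
maximum principle then shows that it is negligible. The asymptotic formula is
read off from the recurrence. The proof applies to all degrees and to an
explicit range of endpoints.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Normal matrix model with a monomial potential}

Fix an integer $d\geq2$ and numbers $t_0,t>0$, and put
\[
V(z)=\frac{t}{d+1}z^{d+1},\qquad N=\frac{n}{t_0},\qquad
\omega=e^{\frac{2\pi\ir}{d+1}}.
\]
The eigenvalues in the $n\times n$ normal matrix model with potential $V$ are
governed by the planar orthogonal polynomials for the weight
$e^{-N(|z|^2-2\operatorname{Re}V(z))}$. This weight is not integrable, and Elbau
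and Felder \cite{EF} restrict it to a bounded domain. For small $t_0$ the
eigenvalues then fill a droplet whose dependence on $t_0$ is Laplacian growth,
see also \cite{Elbau,TBAZW}. The zeros of the polynomials are expected to gather
on a star inside the droplet.

\subsection{Orthogonality on a star}

Following work of Bleher and Kuijlaars \cite{BK} on the case $d=2$, Kuijlaars and
L\'opez-Garc\'ia \cite{KL} used Green's theorem to write the planar
orthogonality in terms of contour integrals, and retained the integral over a
star
\[
\Sigma=\bigcup_{\ell=0}^d[0,\omega^\ell\xh],\qquad \xh>0,
\]
oriented away from the origin. (Our $t$ is their $t_{d+1}$.) Let $\Gamma_0$ be a
contour from $e^{-\frac{\pi\ir}{d+1}}\infty$ to $e^{\frac{\pi\ir}{d+1}}\infty$.
The weights on $\Sigma$ are
\begin{equation}\label{eq:weights}
w_{j,n}(z)=\int_{\omega^{-\ell}\Gamma_0}s^je^{-N(sz-V(s)-V(z))}\ud s,
\qquad z\in(0,\omega^\ell\xh].
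\end{equation}

\begin{definition}\label{def:P}
By $P_{k,n}$ we mean a monic polynomial of degree $k$ such that
\begin{equation}\label{eq:orth}
\int_\Sigma P_{k,n}(z)w_{j,n}(z)\ud z=0,\qquad j=0,\ldots,k-1.
\end{equation}
\end{definition}

These conditions can be rewritten as multiple orthogonality with respect to $d$
weights. The main theorem of \cite{KL}, which is Theorem 2.3 there, gives the
strong asymptotics of $P_{n,n}$ in terms of a vector equilibrium problem. Its
proof is a Deift-Zhou analysis of a $(d+1)\times(d+1)$ Riemann-Hilbert problem.
It involves a $(d+1)$-sheeted Riemann surface, five transformations, three
overlapping systems of lenses, and global and local parametrices. We know of no
other proof.

\subsection{Approach based on recurrence relations}

If all boundary terms are ignored, then integration by parts gives a recurrence
$zP_k=P_{k+1}+a_kP_{k-d}$ and a nonlinear equation for the $a_k$, the string
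equation. This formal picture is well known \cite{TBAZW}. Elbau \cite{Elbau}
studied it for the model with cut-off and found the limiting zero distribution
under an assumption on the location of the zeros. Similar equations for
indefinite Hermitian products appear in \cite{FH}.

Recurrences of this form with positive coefficients are studied in
\cite{AKS,DL}. For varying coefficients, ratio asymptotics and zero
distributions are obtained in \cite{AN,CY,LV}, where the limiting behavior of
the coefficients is a hypothesis. For the polynomials \eqref{eq:orth} that
behavior is the whole difficulty. The true string equation contains a boundary
term at $\xh$, which involves the unknown polynomials. Even without this term,
the limiting equation has two positive solutions, and one of them must be
excluded.

\subsection{Aim of the paper}

We settle both points by an argument with real inequalities, and so obtain a
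short proof of the theorem of \cite{KL}. The boundary term is positive. If we
drop it, we are left with an inequality for the ratios $P_{k+1}/P_k$ at a single
real point to the right of $\xh$, and in the subcritical regime this inequality
obeys a maximum principle. The resulting bound keeps the zeros away from $\xh$,
which forces the boundary term to be small. This argument, given in
Section~\ref{sec:coeff}, appears to be new.

The other steps adapt known ideas. Zeros of biorthogonal polynomials were
located by total positivity in \cite{EM}. Differentiation formulas with boundary
terms are familiar from \cite{CI}, and the use of positivity in string equations
goes back to \cite{Freud,LQ}. The last step is a discrete WKB approximation, as
in \cite{CC}. We solve the equilibrium problem by averaging the measures that
Duits and Kuijlaars \cite{DK} attached to banded Toeplitz matrices, a method due
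to Kuijlaars and Rom\'an \cite{KR}, see also \cite{DGK}. All these steps are
proved below. Apart from textbook analysis we use only Descartes' rule for
Laplace integrals and the positivity of the logarithmic energy. No result of
\cite{KL} is used.

\section{Statement of results}

\subsection{The vector equilibrium problem}

Put $\Sigma_1=\Sigma$ and
$\Sigma_k=\{z\in\mathbb C\mid(-1)^{k-1}z^{d+1}\geq0\}$ for $2\leq k\leq d$. Let
\[
V_1(z)=\frac{d}{d+1}\,t^{-1/d}|z|^{\frac{d+1}{d}}-V(z),\qquad z\in\Sigma_1,
\]
and write $I(\mu,\nu)=-\iint\log|z-\zeta|\ud\mu(z)\ud\nu(\zeta)$ and
$I(\mu)=I(\mu,\mu)$.

\begin{definition}\label{def:VEP}
The vector equilibrium problem of \cite{KL} is to minimize
\[
J(\mu_1,\ldots,\mu_d)=\sum_{k=1}^dI(\mu_k)-\sum_{k=1}^{d-1}I(\mu_k,\mu_{k+1})
+\frac1{t_0}\int V_1\ud\mu_1
\]
over positive measures $\mu_k$ on $\Sigma_k$ with masses
$\|\mu_k\|=1-\frac{k-1}{d}$.
\end{definition}

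Since the supports are unbounded, $J$ is understood as in
\cite[Definition 2.5]{HK}. One replaces $I$ by the energy $\widetilde I$ for the
chordal distance $|z-\zeta|(1+|z|^2)^{-1/2}(1+|\zeta|^2)^{-1/2}$, subtracts
$\frac{d+1}{2d}\log(1+|z|^2)$ from the field $V_1/t_0$, and sets $J=+\infty$ if
some $\widetilde I(\mu_k)$ is infinite. This does not change $J$ for measures
with finite energy and finite logarithmic moment.

\subsection{Subcritical case}

For $\gamma\geq0$ define
\begin{equation}\label{eq:TX}
T(\gamma)=\gamma-dt^2\gamma^d,\qquad
X(\gamma)=\inf_{u>0}\Big(u+\frac{t\gamma^d}{u^d}\Big)
=(d+1)\Big(\frac{t\gamma^d}{d^d}\Big)^{\frac1{d+1}}.
\end{equation}
The function $X$ is increasing, and its definition shows that
\begin{equation}\label{eq:uv}
u,v>0,\quad u+tv^d=x\qquad\Longrightarrow\qquad uv\leq X^{-1}(x).
\end{equation}
We have $T'(\gamma)=1-d^2t^2\gamma^{d-1}>0$ for
$0\leq\gamma<\gamma_\crit=(dt)^{-\frac2{d-1}}$. Put
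\[
t_{0,\crit}=T(\gamma_\crit),\qquad
x_\crit=X(\gamma_\crit)=\tfrac{d+1}{d}(dt)^{-\frac1{d-1}}.
\]
Let $R:[0,t_{0,\crit})\to[0,\gamma_\crit)$ be the inverse of $T$. It is analytic
in a neighborhood of this interval. From now on we are in the subcritical case
$0<t_0<t_{0,\crit}$, and we set
\[
r^2=R(t_0),\qquad x^*=X(r^2)<x_\crit,\qquad
\Sigma_1^*=\bigcup_{\ell=0}^d[0,\omega^\ell x^*].
\]
The quantities $t_{0,\crit}$, $r$, $x^*$ and $\Sigma_1^*$ are the same as in
\cite{KL}.

Let $\lambda_j=\lambda_j(z,\tau)$, with $|\lambda_1|\geq\cdots\geq|\lambda_{d+1}|$,
be the roots of
\begin{equation}\label{eq:char}
\lambda^d(z-\lambda)=a(\tau),\qquad\text{where } a(\tau)=tR(\tau)^d,
\end{equation}
and define
\begin{equation}\label{eq:phi}
\phi_k(z)=\frac1{t_0}\int_0^{t_0}
\Big(\log|\lambda_1\cdots\lambda_k|-\frac{k-1}{d}\log a(\tau)\Big)\ud\tau,
\qquad k=0,\ldots,d+1.
\end{equation}
Here $\phi_0$ is a constant and $\phi_{d+1}=0$.

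\begin{theorem}\label{thm:VEP}
Let $x^*\leq\xh<x_\crit$. Then $J$ has a unique minimizer
$(\mu_1^*,\ldots,\mu_d^*)$. It is determined by
\begin{equation}\label{eq:pot}
\int\log|z-\zeta|\ud\mu_k^*(\zeta)=\phi_k(z),\qquad z\in\mathbb C,\quad k=1,\ldots,d,
\end{equation}
and $\mu_1^*$ is carried by $\Sigma_1^*$.
\end{theorem}

\subsection{Asymptotics of $P_{n,n}$}

The main theorem reads as follows.

\begin{theorem}\label{thm:main}
Let $d\geq2$, $t>0$, $0<t_0<t_{0,\crit}$ and $x^*<\xh<x_\crit$. For every $n$ the
polynomial $P_{n,n}$ exists, is unique, and has all its zeros on $\Sigma$. As
$n\to\infty$,
\begin{equation}\label{eq:main}
P_{n,n}(z)=M(z)\,e^{ng_1(z)}\,\big(1+O(1/n)\big),\qquad
g_1(z)=\int\log(z-\zeta)\ud\mu_1^*(\zeta),
\end{equation}
uniformly on compact subsets of $\mathbb C\setminus\Sigma_1^*$. The function
\begin{equation}\label{eq:M}
M(z)=\Big(1-\frac{d\,t\,r^{2d}}{\lambda_1(z,t_0)^{d+1}}\Big)^{-1/2},
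\qquad M(\infty)=1,
\end{equation}
is analytic and has no zeros in $\mathbb C\setminus\Sigma_1^*$.
\end{theorem}

This contains \cite[Theorem 2.3]{KL}, where $n$ is a large multiple of $d$ and
$\xh$ is sufficiently close to $x^*$. The prefactors agree. In the coordinate
$\lambda$, the differential $\mathrm d\log M$ has simple poles with residue
$-\frac12$ at the $d+1$ finite branch points and $\frac{d+1}2$ at $\lambda=0$,
and these data define $\mathbf M_{1,1}$ in \cite{KL}.

\begin{corollary}\label{cor:zeros}
In the setting of Theorem \ref{thm:main}, the zeros of $P_{n,n}$ accumulate only
on $\Sigma_1^*$, and their normalized counting measures tend weakly to $\mu_1^*$.
\end{corollary}

The Riemann-Hilbert method can also give asymptotics on $\Sigma_1^*$ itself,
which we do not consider. Nor do we reprove the results of \cite{KL} on the
densities of the measures, the droplet and the spectral curve, since
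Theorem~\ref{thm:main} does not need them.

\subsection{The recurrence coefficients}

We derive Theorem \ref{thm:main} from the following result. We write
$P_k=P_{k,n}$ and suppress $n$ in other quantities as well.

\begin{theorem}\label{thm:coeff}
In the setting of Theorem \ref{thm:main} there are positive numbers
$\gamma_1,\gamma_2,\ldots$ such that
\begin{equation}\label{eq:rec}
zP_k=P_{k+1}+a_kP_{k-d},\qquad a_k=t\gamma_k\gamma_{k-1}\cdots\gamma_{k-d+1},
\qquad k\geq0,
\end{equation}
where $\gamma_k=0$ for $k\leq0$ and $P_k=0$ for $k<0$. As $n\to\infty$,
\begin{equation}\label{eq:gamma}
\gamma_k=R(k/N)+O(N^{-2})\qquad\text{uniformly for }0\leq k\leq n.
\end{equation}
\end{theorem}

\subsection{Outline of the paper}

Theorem \ref{thm:VEP} is proved in Section \ref{sec:VEP}. Section
\ref{sec:exact} contains the facts that hold for each fixed $n$: existence,
location of the zeros, the recurrence and the string equation. We prove
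Theorem \ref{thm:coeff} in Section \ref{sec:coeff} and Theorem \ref{thm:main} in
Section \ref{sec:WKB}.

\section{Proof of Theorem \ref{thm:VEP}}\label{sec:VEP}

\subsection{Ordering of the roots}

The first lemma is known \cite{AKS,DL}. We include a proof.

\begin{lemma}\label{lem:roots}
Let $0<\tau<t_{0,\crit}$.
\begin{enumerate}
\item[\rm(a)] $|\lambda_1|=|\lambda_2|$ if and only if
$0\leq z^{d+1}\leq X(R(\tau))^{d+1}$. For real $z>X(R(\tau))$, the numbers
$\lambda_1>\lambda_2$ are the two positive roots of \eqref{eq:char}.
\item[\rm(b)] For $2\leq k\leq d$, $|\lambda_k|=|\lambda_{k+1}|$ if and only if
$z\in\Sigma_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $z=0$ all roots have the same modulus. For $z\neq0$ put $\zeta=\lambda/z$, so
that $\zeta^d(1-\zeta)=c$ with $c=a(\tau)z^{-d-1}$. The only possible multiple
root is $\zeta_*=\frac d{d+1}$. At this point $\zeta^d(1-\zeta)$ attains its
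maximum on $(0,\infty)$, which is $c_*=a(\tau)X(R(\tau))^{-d-1}$.

Two roots of equal modulus are also at equal distance from $1$, so they are
equal or conjugate. Thus a tie $|\lambda_k|=|\lambda_{k+1}|$ requires $c$ to be
real. In that case the ties are exactly the pairs of non-real conjugate roots and
the double root. It remains to find the places of the real roots in the ordering.
Every root satisfies
\[
|\zeta|^d\,\big|1-|\zeta|\big|\leq|c|\leq|\zeta|^d(1+|\zeta|).
\]
A negative root gives equality on the right, and so it comes last.

If $c<0$ there is one positive root. It exceeds $1$ and comes first by the left
inequality, so the ties are at the even $k$. If $c>c_*$ there is no positive
root, and the ties are at the odd $k$. If $0<c<c_*$ there are two positive roots
$\zeta_2<\zeta_*<\zeta_1$. By Rouch\'e's theorem only $\zeta_1$ lies outside the
circle $|\zeta|=\zeta_*$, and by the left inequality no root has its modulus in
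$(\zeta_2,\zeta_1)$. So $\zeta_1,\zeta_2$ come first, and the ties are at the odd
$k\geq3$. For $c=c_*$ the double root comes first, by continuity.
\end{proof}

\subsection{Construction of the measures}

Let $1\leq k\leq d$ and $m=1-\frac{k-1}d$. For fixed $\tau$, the function
$\log|\lambda_1\cdots\lambda_k|$ is continuous in $z$. Away from the branch
points it is locally the maximum of finitely many harmonic functions, one for
each choice of $k$ roots. It is therefore subharmonic in $\mathbb C$, and it is
harmonic where $|\lambda_k|>|\lambda_{k+1}|$. For bounded $z$ the roots are
bounded and their product has modulus $a(\tau)$, so the integrand in
\eqref{eq:phi} is $O(1+|\log\tau|)$. Hence $\phi_k$ is continuous and
subharmonic. We define
\[
\mu_k^*=\frac1{2\pi}\Delta\phi_k.
\]
This is a positive measure. By Lemma \ref{lem:roots} it is carried by
$\Sigma_1^*$ if $k=1$ and by $\Sigma_k$ if $k\geq2$.

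As $a(\tau)z^{-d-1}\to0$ we have $\lambda_1\sim z$ and
$|\lambda_j|^d\sim a(\tau)/|z|$ for $j\geq2$. Therefore
\[
\phi_k(z)=m\log|z|+o(1)\qquad\text{as }z\to\infty.
\]
Let $D_\rho$ be the disk $|\zeta|<\rho$. Jensen's formula gives
$\int_0^\rho\mu_k^*(D_s)\frac{\mathrm ds}s=m\log\rho+O(1)$. It follows that
$\|\mu_k^*\|=m$ and $\int\log^+|\zeta|\ud\mu_k^*<\infty$. For fixed $z$, the
Poisson-Jensen formula in $D_\rho$ gives
\[
\phi_k(z)=\int_{D_\rho}\log|z-\zeta|\ud\mu_k^*(\zeta)
+\big(m-\mu_k^*(D_\rho)\big)\log\rho+o(1)\qquad\text{as }\rho\to\infty.
\]
The middle term tends to zero because the logarithmic moment is finite. This
proves \eqref{eq:pot}, which also shows that $\mu_k^*$ has finite energy.

\subsection{The variational conditions}

For $1\leq k\leq d$ put
\[
H_k(z)=2\phi_k-\phi_{k-1}-\phi_{k+1}
=\frac1{t_0}\int_0^{t_0}\log\Big|\frac{\lambda_k}{\lambda_{k+1}}\Big|\ud\tau.
\]

\begin{lemma}\label{lem:EL}
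We have $H_1\leq V_1/t_0$ on $\Sigma_1$, with equality on $\Sigma_1^*$. For
$k\geq2$ we have $H_k=0$ on $\Sigma_k$.
\end{lemma}

\begin{proof}
The case $k\geq2$ is Lemma \ref{lem:roots}(b). For $k=1$ it suffices, by symmetry
and continuity, to take $z=x\in(0,\xh]$. Let $\tau_x=T(X^{-1}(x))$. By Lemma
\ref{lem:roots}(a), $\log|\lambda_1/\lambda_2|$ vanishes for $\tau\geq\tau_x$.
For $\tau<\tau_x$ it is the integral of $\mathrm du/u$ over the set of
$u\in(0,x)$ with $u^d(x-u)>a(\tau)$. If $v>0$ is defined by $u+tv^d=x$, this
condition says that $uv>R(\tau)$. Since $uv<\gamma_\crit$ by \eqref{eq:uv}, it is
equivalent to $\tau<T(uv)$. Changing the order of integration, we find
\[
\int_0^{\tau_x}\log\frac{\lambda_1}{\lambda_2}\ud\tau
=\int_0^xT(uv)\frac{\mathrm du}u
=\int_0^x\Big[\Big(\frac{x-u}t\Big)^{1/d}-d\,t\,u^{d-1}(x-u)\Big]\ud u=V_1(x).
\]
Hence $t_0H_1(x)\leq V_1(x)$, with equality if $\tau_x\leq t_0$, that is, if
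$x\leq x^*$.
\end{proof}

\subsection{Conclusion of the proof}

Let $\mu=(\mu_1,\ldots,\mu_d)$ be as in Definition \ref{def:VEP} with
$J(\mu)<\infty$. Put $\sigma_k=\mu_k-\mu_k^*$ and $\sigma_0=\sigma_{d+1}=0$.
Expanding the quadratic functional around $\mu^*$ gives
\[
J(\mu)-J(\mu^*)=\int\Big(\frac{V_1}{t_0}-H_1\Big)\ud\sigma_1
-\sum_{k=2}^d\int H_k\ud\sigma_k
+\frac12\sum_{k=0}^d\widetilde I(\sigma_k-\sigma_{k+1}).
\]
In the linear part, the terms $\log(1+|z|^2)$ from the chordal kernel cancel
because of the values of the masses, and constants integrate to zero. This part
is nonnegative by Lemma \ref{lem:EL}. The difference of two measures on the
sphere with finite energy and equal mass has positive logarithmic energy unless
it is zero \cite[Proposition 3.1]{HK}. So $J(\mu)\geq J(\mu^*)$, with equality
only if all $\sigma_k$ vanish. \qed

\section{The polynomials $P_k$ and the string equation}\label{sec:exact}

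In this section $n$ and $\xh>0$ are arbitrary, and congruences are modulo $d+1$.
Let $\mathcal P_k$ be the real span of the monomials of degree $j\equiv k$ with
$0\leq j\leq k$. We write $k=k_0+(d+1)\nu$ with $0\leq k_0\leq d$, so that
$\dim\mathcal P_k=\nu+1$. For a polynomial $q$ let
\[
W_q(x)=\frac1{2\pi\ir}\int_{\Gamma_0}q(s)e^{N(V(s)-sx)}\ud s.
\]
Define a bilinear form on polynomials by
$\langle f,s^j\rangle=\frac1{2\pi\ir(d+1)}\int_\Sigma f\,w_{j,n}\ud z$. By
\eqref{eq:weights} we have
$w_{j,n}(\omega^\ell x)=2\pi\ir\,\omega^{-\ell(j+1)}e^{NV(x)}W_{s^j}(x)$. Hence,
for $f\in\mathcal P_i$ and $q\in\mathcal P_j$,
\begin{equation}\label{eq:form}
\langle f,q\rangle=\int_0^{\xh}f(x)W_q(x)e^{NV(x)}\ud x\quad\text{if }i\equiv j,
\qquad \langle f,q\rangle=0\quad\text{otherwise}.
\end{equation}

\subsection{Zeros of the functions $W_q$}

We use Descartes' rule in the following form \cite[Part V, Problem 80]{PS}.
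Suppose that $h\not\equiv0$ is real and continuous on $(0,\infty)$ with at most
$\nu$ sign changes, and that $\int_0^\infty e^{-ys}h(s)\ud s$ converges
absolutely for $y>0$. Then this integral has at most $\nu$ zeros $y>0$, counted
with multiplicity. (Multiply by $e^{ys_0}$, where $s_0$ is a sign change,
differentiate, and use Rolle's theorem and induction.)

\begin{lemma}\label{lem:cheb}
Let $q\in\mathcal P_k$ be monic of degree $k$. Then $W_q$ is real on
$(0,\infty)$, has at most $\nu$ zeros there counted with multiplicity, and is
positive for large $x$.
\end{lemma}

\begin{proof}
Take $\Gamma_0$ in the sector $|\arg s|\leq\frac\pi{d+1}$, avoiding $0$, and put
$b=\frac{Nt}{d+1}$. We compute a Mellin transform by integrating first in $y$ and
then using Hankel's formula for $1/\Gamma$ in the variable $bs^{d+1}$. For $u>0$,
\[
\int_0^\infty y^{u-1}W_{s^j}\big(y^{\frac1{d+1}}\big)\ud y
=N^{-(d+1)u}\,b^{u-\frac{j+1}{d+1}}\,
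\frac{\Gamma((d+1)u)}{\Gamma\big(u+\frac{d-j}{d+1}\big)}.
\]
Expand the numerator by Gauss's multiplication formula. For $j=k_0$ the
denominator cancels one of the $d+1$ factors. Each increase of $j$ by $d+1$
contributes a linear factor in $u$ with positive leading coefficient. So the
Mellin transform of $W_q(y^{1/(d+1)})$ is
\[
A^u\,\Pi(u)\,\Gamma(u+\alpha_1)\cdots\Gamma(u+\alpha_d),
\]
where $A>0$, $\alpha_j\geq0$, and $\Pi$ is a real polynomial of degree $\nu$ with
positive leading coefficient.

Now $\Pi(u)\Gamma(u+\alpha_1)$ is the Mellin transform of
$f_1(y)=y^{\alpha_1}e^{-y}\widetilde\Pi(y)$ for a real polynomial $\widetilde\Pi$
with the same leading term as $\Pi$. Put
\[
f_j(y)=y^{\alpha_j}\int_0^\infty e^{-ys}s^{\alpha_j-1}f_{j-1}(1/s)\ud s,
\qquad j=2,\ldots,d.
\]
Each step multiplies the Mellin transform by $\Gamma(u+\alpha_j)$ and preserves
its absolute convergence for $u>0$. Thus $W_q(x)=f_d(x^{d+1}/A)$. The function
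$f_1$ has at most $\nu$ positive zeros, and by Descartes' rule so does each
$f_j$. Finally, $f_1$ is positive for large $y$. If $f_{j-1}(1/s)>0$ for $s<s_0$,
then $e^{ys_0}y^{-\alpha_j}f_j(y)\to+\infty$, so $f_j$ is positive for large $y$
as well.
\end{proof}

\subsection{Existence and positivity}

\begin{lemma}\label{lem:exist}
For every $k\geq0$ the following hold.
\begin{enumerate}
\item[\rm(a)] There is a monic $Q_k\in\mathcal P_k$ of degree $k$ with
$\langle z^j,Q_k\rangle=0$ for $j<k$. It satisfies
$h_k:=\langle z^k,Q_k\rangle>0$ and $W_{Q_k}(\xh)>0$.
\item[\rm(b)] $P_k$ exists and is unique. It belongs to $\mathcal P_k$, and
$\langle P_k,Q_j\rangle=h_k\delta_{j,k}$.
\item[\rm(c)] The zeros of $P_k$ lie on $\Sigma$, and $P_k>0$ on $[\xh,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:form} we are imposing $\nu$ real linear conditions on
$\mathcal P_k$, so there is a solution $q\neq0$. Let $x_1,\ldots,x_l$ be the sign
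changes of $W_q$ in $(0,\xh)$, and let
$f(z)=z^{k_0}\prod_{i=1}^l(z^{d+1}-x_i^{d+1})$. Then $fW_q$ has constant sign on
$(0,\xh)$, so $\langle f,q\rangle\neq0$ and therefore $l\geq\nu$. By Lemma
\ref{lem:cheb}, $q$ has degree $k$, $l=\nu$, and $W_q$ has no further positive
zeros. Take $Q_k=q$ monic. Then $W_q$ is positive to the right of its zeros. This
gives $W_q(\xh)>0$ and $h_k=\langle f,q\rangle>0$.

(b) The conditions \eqref{eq:orth} say that $\langle P_k,Q_j\rangle=0$ for $j<k$.
The matrix $(\langle z^i,Q_j\rangle)$ is real and triangular with positive
diagonal, and its entries vanish unless $i\equiv j$. This gives (b).

(c) Let $P_k$ have $l$ sign changes in $(0,\xh)$. There is a nonzero
$q\in\mathcal P_{k_0+(d+1)l}$ such that $W_q$ vanishes at these points. By Lemma
\ref{lem:cheb} they are simple zeros of $W_q$ and there are no other positive
zeros. Hence $\langle P_k,q\rangle\neq0$, and so $l\geq\nu$. The rotations of
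these points, together with the zero of order $k_0$ at the origin, account for
all $k$ zeros of $P_k$.
\end{proof}

\subsection{Recurrence and string equation}

Define
\begin{equation}\label{eq:E}
c_j=\frac{e^{NV(\xh)}W_{Q_j}(\xh)}{Nh_j},\qquad
E_k(z)=P_k(\xh)\sum_{\substack{0\leq j<k\\ j\equiv k-1}}c_jP_j(z),
\end{equation}
and for $k\geq1$ put $\gamma_k=h_k/h_{k-1}$ and $\varepsilon_k=c_{k-1}P_k(\xh)$.
By Lemma \ref{lem:exist}, the numbers $c_j$, $\gamma_k$ and $\varepsilon_k$ are
positive.

\begin{lemma}\label{lem:relations}
The recurrence \eqref{eq:rec} holds, and
\begin{align}
tz^dP_k+\frac1NP_k'&=tP_{k+d}+\gamma_kP_{k-1}+E_k, && k\geq0,\label{eq:ladder}\\
\gamma_k+\varepsilon_k&=\frac kN+t^2\sum_{j=0}^{d-1}\prod_{i=0}^{d-1}\gamma_{k+j-i},
&& k\geq1.\label{eq:string}
\end{align}
\end{lemma}

\begin{proof}
Integration by parts in $s$ gives $xW_q=W_{V'q+q'/N}$, which is the structure
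relation of \cite{BK,KL}. Therefore
$\langle zP_k,Q_j\rangle=\langle P_k,ts^dQ_j+Q_j'/N\rangle$. This is $0$ for
$j<k-d$ and $th_k$ for $j=k-d$. Since $zP_k-P_{k+1}\in\mathcal P_{k-d}$, we obtain
\eqref{eq:rec}, with $a_k=th_k/h_{k-d}$ for $k\geq d$ and $a_k=0$ for $k<d$.

Next, $tz^dP_k+P_k'/N-tP_{k+d}$ lies in $\mathcal P_{k-1}$. Let $j<k$ with
$j\equiv k-1$. Since $W_q'=-NW_{sq}$, integration by parts in \eqref{eq:form}
gives
\[
\Big\langle V'P_k+\frac1NP_k',Q_j\Big\rangle
=\langle P_k,sQ_j\rangle+\frac1N\Big[P_k\,e^{NV}W_{Q_j}\Big]_0^{\xh}
=h_k\delta_{j,k-1}+h_jc_jP_k(\xh).
\]
There is no contribution from $0$. Indeed, if $P_k(0)\neq0$ then $j\equiv d$, and
$W_{Q_j}(0)=0$ because the integrals over the rays $\arg s=\pm\frac\pi{d+1}$
cancel. This proves \eqref{eq:ladder}.

By \eqref{eq:rec}, $P_k=z^k-(a_0+\cdots+a_{k-1})z^{k-d-1}+\cdots$. The
coefficient of $z^{k-1}$ in \eqref{eq:ladder} now gives
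$\gamma_k+\varepsilon_k=k/N+t(a_k+\cdots+a_{k+d-1})$, which is \eqref{eq:string}.
\end{proof}

\section{Proof of Theorem \ref{thm:coeff}}\label{sec:coeff}

It remains to prove \eqref{eq:gamma}. In this section $N$ is large, all constants
are independent of $k$ and $N$, and $x^+=\max(x,0)$.

\subsection{Definition and properties of the ratios}

For $k\geq0$ consider the following functions of a real variable $x$:
\[
u_k=\frac{P_{k+1}}{P_k},\qquad v_k=\gamma_k\frac{P_{k-1}}{P_k},\qquad
e_k=\frac{E_k}{P_k},\qquad
F_k=\frac{P_k'}{NP_k}=\frac1N\sum_{j=0}^{k-1}\frac{u_j'}{u_j}.
\]
We have $v_0=0$, and we put $v_k=F_k=0$ for $k<0$. Then $\gamma_k=v_ku_{k-1}$ for
$k\geq1$. After division by $P_k$, the relations \eqref{eq:rec} and
\eqref{eq:ladder} become
\begin{align}
u_k+t\,v_kv_{k-1}\cdots v_{k-d+1}&=x,\label{eq:u}\\
v_k+t\,u_ku_{k+1}\cdots u_{k+d-1}&=tx^d+F_k-e_k.\label{eq:v}
\end{align}
This is a discrete form of the parametrization $z=u+tv^d$, $\xi=v+tu^d$,
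$uv=r^2$ of the spectral curve in \cite{KL}. We need two simple lemmas.

\begin{lemma}\label{lem:ratio}
If $y>0$ and $P_0,\ldots,P_{k+1}$ are positive on $[y,\infty)$, then
\[
\frac1x\leq\frac{u_k'(x)}{u_k(x)}\leq\frac1{x-y}\qquad\text{for }x>y.
\]
In particular $u_k(x)/x$ is nondecreasing for $x>y$.
\end{lemma}

\begin{proof}
We have $u_j=x$ for $j<d$, and $u_j=x-a_j\exp(-\sum_{i=1}^d\log u_{j-i})$ for
$d\leq j\leq k$. If the $u_{j-i}$ are positive, increasing and concave, then the
exponential is decreasing and convex. By induction, $u_k$ is concave with
$u_k'\geq1$ and $u_k\leq x$. This gives the lower bound. Concavity gives
$(x-y)u_k'(x)\leq u_k(x)-u_k(y)\leq u_k(x)$.
\end{proof}

\begin{lemma}[Maximum principle]\label{lem:max}
Let $0<\kappa<1$, $A,\delta\geq0$ and $L\leq\infty$. Suppose that real numbers
$\Delta_k$ satisfy $\Delta_k=0$ for $k\leq0$, $\Delta_k\leq A$ for $k\leq L$, and
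\[
\Delta_k\leq\delta+\kappa\max_{|j-k|<d}\Delta_j^+\qquad\text{for }1\leq k\leq L-d.
\]
Then $\Delta_k\leq\frac\delta{1-\kappa}+\kappa^iA$ for all integers $i\geq0$ and
$k\leq L-id$.
\end{lemma}

\begin{proof}
Use induction on $i$.
\end{proof}

\subsection{Upper bound for the ratios}

Fix three points $y_0,y_1,y_2$ with
\[
x^*<y_0<y_1<\xh<y_2<x_\crit.
\]
We shall estimate the ratios at $y_2$, deduce that the zeros stay below $y_0$,
and then estimate the boundary term at $y_1$. Put
\[
\bar\gamma=X^{-1}(y_0),\qquad \kappa=d^2t^2\big(X^{-1}(y_2)\big)^{d-1}.
\]
Then $\kappa<1$, because $y_2<x_\crit$. The function $u+t\bar\gamma^du^{-d}$ has
minimum $y_0$. So it takes the value $y_2$ at a point $\bar u$ to the right of its
minimizer, which we write as $\theta\bar u$ with $0<\theta<1$. With
$\bar v=\bar\gamma/\bar u$ we have
\begin{equation}\label{eq:bar}
y_2=\bar u+t\bar v^d,\qquad y_0=\theta\bar u+\theta^{-d}t\bar v^d,\qquad
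\bar u>d\,t\bar v^d.
\end{equation}

For $v\geq0$ let
\[
\Phi(v)=ty_2^d-t\big((y_2-tv^d)^+\big)^d.
\]
Then $\Phi(0)=0$, $\Phi\leq ty_2^d$, and by \eqref{eq:uv},
\[
0\leq\Phi'(v)=d^2t^2\big(v\,(y_2-tv^d)^+\big)^{d-1}\leq\kappa.
\]
Hence there is a unique $m_k\geq0$ with $m_k-\Phi(m_k)=F_k(y_2)$, and $m_k=0$ for
$k\leq0$. By Lemma \ref{lem:exist}(c) we can apply Lemma \ref{lem:ratio} with
$y=\xh$ for every $k$. It gives constants $c,C>0$ such that
\begin{equation}\label{eq:slow}
\frac cN\leq m_{k+1}-m_k\leq\frac CN\qquad\text{for all }k\geq0.
\end{equation}

Now take $x=y_2$ and insert \eqref{eq:u} into \eqref{eq:v}. All $u_j$ are
positive, and only the $v_j$ with $|j-k|<d$ occur. We obtain, at $x=y_2$ and for
all $k\geq0$,
\begin{equation}\label{eq:key}
\Phi\Big(\min_{|j-k|<d}v_j\Big)-\Phi(m_k)-e_k\ \leq\ v_k-m_k\ \leq\
\Phi\Big(\max_{|j-k|<d}v_j\Big)-\Phi(m_k).
\end{equation}
On the right we have dropped $e_k$, using only that $e_k\geq0$. By this upper
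bound and \eqref{eq:slow}, Lemma \ref{lem:max} applies to
$\Delta_k=v_k(y_2)-m_k$ with $L=\infty$, $A=ty_2^d$ and $\delta=O(1/N)$. So for
some constant $C_1>0$,
\begin{equation}\label{eq:upper}
v_k(y_2)\leq m_k+C_1/N\qquad\text{for all }k.
\end{equation}

Let $K$ be the largest index with $m_K+C_1/N\leq\bar v$. By \eqref{eq:slow}, $K/N$
lies between two positive constants and $m_K=\bar v+O(1/N)$. By \eqref{eq:upper},
\eqref{eq:u} and \eqref{eq:bar},
\begin{equation}\label{eq:ubar}
u_k(y_2)\geq\bar u\qquad\text{for }0\leq k\leq K.
\end{equation}

\subsection{Decay of the boundary term}

\begin{lemma}\label{lem:decay}
\begin{enumerate}
\item[\rm(a)] The polynomials $P_0,\ldots,P_{K+1}$ are positive on $[y_0,\infty)$.
\item[\rm(b)] For $1\leq k\leq K-\sqrt N$, both $e_k(y_2)$ and $\varepsilon_k$ are
$O(N^{-2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We show by induction that $u_k(x)\geq\theta u_k(y_2)$ for $x\geq y_0$ and
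$0\leq k\leq K$. If this holds for the indices below $k$, then $P_k(x)>0$ and
$0\leq v_j(x)\leq\theta^{-1}v_j(y_2)$ for $j\leq k$. So \eqref{eq:u},
\eqref{eq:bar} and \eqref{eq:ubar} give
\[
u_k(x)\geq y_0-\theta^{-d}\big(y_2-u_k(y_2)\big)
=\theta\bar u+\theta^{-d}\big(u_k(y_2)-\bar u\big)\geq\theta u_k(y_2).
\]

(b) By (a), Lemma \ref{lem:ratio} now applies with $y=y_0$ for $k\leq K$. For
$k\leq K-d$ the left-hand side of \eqref{eq:v} is positive at $y_1$, and so
\[
e_k(y_1)\leq ty_1^d+F_k(y_1)\leq ty_1^d+\frac{K}{N(y_1-y_0)}=O(1).
\]
On the other hand, by \eqref{eq:E},
\[
e_k(y_1)=\frac{P_k(\xh)}{P_k(y_1)}
\sum_{\substack{0\leq j<k\\ j\equiv k-1}}c_jP_j(y_1).
\]
When $k$ increases by $d+1$ within this range, the sum gains a positive term. The
prefactor is multiplied by $\prod_{j=k}^{k+d}u_j(\xh)/u_j(y_1)$, which is at least
$(\xh/y_1)^{d+1}$ by Lemma \ref{lem:ratio}. Thus $e_k(y_1)$ grows geometrically
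along each residue class and is still bounded at the end of the range. It follows
that
\[
e_k(y_1)=O\big((y_1/\xh)^{K-k}\big),\qquad k\leq K-d.
\]
Finally, $xe_k(x)$ is a positive combination of the functions
$x/(u_j\cdots u_{k-1})$, which are nonincreasing for $x\geq y_1$. Its limit at
infinity is $\varepsilon_k$. So $\varepsilon_k\leq y_2e_k(y_2)\leq y_1e_k(y_1)$,
and (b) follows.
\end{proof}

\subsection{Conclusion of the proof}

We can now use the lower bound in \eqref{eq:key}. Apply Lemma \ref{lem:max} to
$\Delta_k=m_k-v_k(y_2)$ with $L=K-\sqrt N$, $A=\bar v$ and $\delta=O(1/N)$.
Together with \eqref{eq:upper} this gives $v_k(y_2)=m_k+O(1/N)$ for
$k\leq K-2\sqrt N$. Since $\gamma_k=v_ku_{k-1}$, we get from \eqref{eq:u} and
\eqref{eq:slow} that
\[
\gamma_k=m_k(y_2-tm_k^d)+O(1/N),\qquad k\leq K-2\sqrt N.
\]
By \eqref{eq:bar}, the function $v(y_2-tv^d)$ increases on $[0,\bar v]$ to the
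value $\bar\gamma$. Hence $\gamma_k\leq\bar\gamma+O(1/N)$ in this range, and
$\gamma_k=\bar\gamma+O(N^{-1/2})$ for $K-3\sqrt N\leq k\leq K-2\sqrt N$. The string
equation \eqref{eq:string}, at an index in the middle of the last interval, shows
that
\[
K/N\to T(\bar\gamma)>T(r^2)=t_0.
\]
So for large $N$ we have $n\leq K-3\sqrt N$. Moreover, for $0\leq k\leq K-2\sqrt N$
both $\gamma_k$ and $R(k/N)$ lie in $[0,X^{-1}(y_2)]$. For arguments in that
interval, the right-hand side of \eqref{eq:string} has Lipschitz constant $\kappa$
in the maximum norm.

From $T(R(\tau))=\tau$ and Taylor's formula we get, for the same $k$,
\[
R\Big(\frac kN\Big)=\frac kN
+t^2\sum_{j=0}^{d-1}\prod_{i=0}^{d-1}R\Big(\frac{k+j-i}N\Big)+O(N^{-2}).
\]
The terms of order $1/N$ cancel because $\sum_{i,j}(j-i)=0$. A product that
contains a negative index also contains the index $0$, so it vanishes both here
and in \eqref{eq:string}. Subtract this equation from \eqref{eq:string} and use
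Lemma \ref{lem:decay}(b). Then Lemma \ref{lem:max} applies to
$\Delta_k=|\gamma_k-R(k^+/N)|$ with $L=K-2\sqrt N$, $A=X^{-1}(y_2)$ and
$\delta=O(N^{-2})$. It gives $\Delta_k=O(N^{-2})$ for $k\leq K-3\sqrt N$, which
proves \eqref{eq:gamma}. \qed

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:zeros}}
\label{sec:WKB}

Existence, uniqueness and the location of the zeros are in Lemma
\ref{lem:exist}. We turn to \eqref{eq:main}. The estimates below are uniform for
$0\leq k<n$ and for $z$ in a fixed compact set
$\mathcal K\subset\mathbb C\setminus\Sigma_1^*$.

\subsection{An approximate solution of the recurrence}

Let $z\notin\Sigma_1^*$ and $0\leq\tau\leq t_0$. The root
$\lambda=\lambda_1(z,\tau)$ is strictly larger in modulus than the others. This is
Lemma \ref{lem:roots}(a) for $\tau>0$, while for $\tau=0$ we have $\lambda=z$ and
the other roots vanish. So $\lambda$ is a simple nonzero root, and it is analytic
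in a neighborhood of $(\mathbb C\setminus\Sigma_1^*)\times[0,t_0]$. Put
$\beta=a(\tau)\lambda^{-d-1}$. Then $z=\lambda(1+\beta)$, and $1-d\beta\neq0$
because the root is simple. Define
\[
M(z,\tau)=(1-d\beta)^{-1/2},\qquad
G(z,\tau)=\int_0^\tau\log\frac{\lambda(z,\sigma)}z\ud\sigma,
\]
where the square root and the logarithm are continued in $\tau$ from their values
$1$ and $0$ at $\tau=0$. Both functions are analytic, $M$ has no zeros, and
$M\to1$, $G\to0$ as $z\to\infty$. The function \eqref{eq:M} is $M(z,t_0)$. Let
\[
Y_k=z^k\,M(z,k/N)\,e^{NG(z,k/N)},\qquad -d\leq k\leq n.
\]

\begin{lemma}\label{lem:approx}
We have $zY_k=\big(1+O(N^{-2})\big)Y_{k+1}+a_kY_{k-d}$.
\end{lemma}

\begin{proof}
A dot denotes $\partial/\partial\tau$, and all functions are evaluated at
$\tau=k/N$. Put $\eta=\dot\lambda/\lambda$. By Taylor's formula and Theorem
\ref{thm:coeff},
\begin{equation}\label{eq:taylor}
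\frac{Y_{k+j}}{Y_k}=\lambda^j\Big(1+\frac jN\frac{\dot M}M+\frac{j^2\eta}{2N}
+O(N^{-2})\Big),\qquad a_k=a-\frac{d-1}{2N}\dot a+O(N^{-2}),
\end{equation}
for $j=1$ and $j=-d$. Differentiating $z=\lambda(1+\beta)$ and
$a=\beta\lambda^{d+1}$ gives $(1+\beta)\eta=-\dot\beta$ and
$\dot a\lambda^{-d-1}=\dot\beta+(d+1)\beta\eta$. In the expansion of
$(Y_{k+1}+a_kY_{k-d}-zY_k)/(\lambda Y_k)$, the constant term is
$1+\beta-z/\lambda=0$. The coefficient of $1/N$ is
\[
(1-d\beta)\frac{\dot M}M+\frac{1+d^2\beta}2\,\eta
-\frac{d-1}2\big(\dot\beta+(d+1)\beta\eta\big)
=(1-d\beta)\frac{\dot M}M-\frac d2\dot\beta,
\]
and this vanishes by the definition of $M$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Put $p_k=P_k/Y_k$ for $0\leq k\leq n$, so that $p_0=1$. For $k<0$ put $p_k=1$. This
does not affect the recurrence, since $a_k=0$ for $k<d$. By \eqref{eq:rec} and
Lemma \ref{lem:approx}, the differences $\delta_k=p_{k+1}-p_k$ satisfy
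\begin{equation}\label{eq:delta}
\delta_k=\beta_k(\delta_{k-1}+\cdots+\delta_{k-d})+O(N^{-2})\,p_k,\qquad
\beta_k=\frac{a_kY_{k-d}}{Y_{k+1}},
\end{equation}
with $\delta_k=0$ for $k<0$. By \eqref{eq:taylor}, $\beta_k=\beta(z,k/N)+O(1/N)$.

Let $B(\beta)$ be the companion matrix of $\zeta^d-\beta(\zeta^{d-1}+\cdots+1)$, so
that $B(\beta_k)$ is the transfer matrix of \eqref{eq:delta}. The product of this
polynomial with $\zeta-1$ is $\zeta^{d+1}-(1+\beta)\zeta^d+\beta$. For
$\beta=\beta(z,\tau)$ the latter has the roots $\lambda_j/\lambda_1$, by
\eqref{eq:char}. The eigenvalues of $B(\beta(z,\tau))$ are therefore
$\lambda_j/\lambda_1$ with $j\geq2$. By compactness of $\mathcal K\times[0,t_0]$
they lie inside a fixed circle $|\zeta|=\rho<1$. Cauchy's formula on this circle
gives an integer $l$ with $\|B(\beta(z,\tau))^l\|\leq\frac14$ on
$\mathcal K\times[0,t_0]$.

A product of $l$ consecutive matrices $B(\beta_k)$ differs from such a power by
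$O(1/N)$, so its norm is at most $\frac12$ for large $N$. A product of $i$
consecutive ones is then $O(2^{-i/l})$. Solving \eqref{eq:delta}, we get
\[
|\delta_k|=O(N^{-2})\max_{0\leq j\leq n}|p_j|.
\]
Summing over $k$ gives $\max_j|p_j-1|=O(1/N)\max_j|p_j|$. Hence $p_n=1+O(1/N)$,
that is,
\[
P_{n,n}(z)=M(z)\,z^ne^{nG(z,t_0)/t_0}\,\big(1+O(1/n)\big).
\]
The functions $G(z,t_0)/t_0$ and $\int\log(1-\zeta/z)\ud\mu_1^*(\zeta)$ are
analytic in $\overline{\mathbb C}\setminus\Sigma_1^*$ and vanish at infinity. By
\eqref{eq:pot} with $k=1$ they have the same real part, so they are equal. Thus
$z^ne^{nG(z,t_0)/t_0}=e^{ng_1(z)}$, and \eqref{eq:main} is proved. \qed

\subsection{Proof of Corollary \ref{cor:zeros}}

The zeros lie on $\Sigma$, and by \eqref{eq:main} each compact subset of
$\mathbb C\setminus\Sigma_1^*$ is free of zeros for large $n$. Also by
\eqref{eq:main}, any weak limit point of the normalized counting measures has the
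same logarithmic potential as $\mu_1^*$ outside $\Sigma$. Since $\Sigma$ has zero
area, the two potentials agree as distributions, and so the measures are equal.
\qed

\end{document}
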